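\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumitem,times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\As}{\mathbf{A}^{\sharp}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\TT}{\mathscr{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kt}{k^{\mathrm{t}}}
\newcommand{\inv}{^{-1}}
\newcommand{\lsup}[1]{{}^{#1}}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\GL}{GL}
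\DeclareMathOperator{\SL}{SL}

\title[Totally ramified tori and the Kottwitz homomorphism]{Tame Totally Ramified Tori and the Kernel of the Kottwitz Homomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\bG$ be a connected reductive group over a nonarchimedean local field $k$. DeBacker has given three lists, describing the rational classes, the stable classes, and the $k$-embeddings of the tame totally ramified maximal $k$-tori in $\bG$. We give a short proof of this parameterization, and we correct it. The list of stable classes is right as stated. The other two lists can contain repetitions, as we show for $\mathrm{GSpin}_4$. We prove that they parameterize conjugacy classes under the kernel of the Kottwitz homomorphism on $\bG(k)$, and we determine exactly which of their entries are $\bG(k)$-conjugate.
\end{abstract}

\maketitle

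\section*{Introduction}

Let $\bG$ be a connected reductive group over a nonarchimedean local field $k$, and let $K$ be a maximal unramified extension of $k$. A maximal torus of $\bG$ is \emph{$K$-minisotropic}, or totally ramified, when its image in the adjoint group is $K$-anisotropic. DeBacker~\cite{D} attaches to such a torus $\bT$ a point $x_T$ of the reduced building. His main theorem~\cite[\S7.1]{D} uses the parahoric subgroup at $x_T$ to list, for tame tori of this kind,
\begin{itemize}
\item the rational conjugacy classes,
\item the stable classes, and
\item the $k$-embeddings into $\bG$, up to rational conjugacy.
\end{itemize}

This paper gives a short proof of that theorem, with one necessary change. \emph{As stated in~\cite{D}, the first and third parts are false.} The lists are exhaustive, but they can contain repetitions. For $\mathrm{GSpin}_4$ over $\mathbb{Q}_5$ the first list has eight entries, while there are six rational classes. For some tori in this group the third list has two entries, while all embeddings are rationally conjugate.

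What the two lists parameterize without repetition are the classes under the kernel of the Kottwitz homomorphism on $\bG(k)$. We prove this under the hypotheses of~\cite{D} and with the same representatives, and we describe the additional identifications made by $\bG(k)$. We prove the statement about stable classes unchanged. Thus the original theorem is obtained in every case in which it holds. These cases are characterized in Corollary~\ref{cor:when}, and they include all simply connected semisimple groups.

Section~\ref{sec:notation} fixes notation and states the standard results that we use. No result of~\cite{D} is assumed. In Section~\ref{sec:points} we locate the point $x_T$. The approach of~\cite[\S3]{D} is to conjugate a lift of a Weyl group element into a torus, using quasi-semisimple automorphisms and successive approximation, and then to construct $\bT$. We go in the other direction. Steinberg's theorem produces $\bT$ at once, and the conjugating element is read off from the position of $x_T$.

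In Section~\ref{sec:existence} we decide which classes contain a torus defined over $k$. In Section~\ref{sec:ktori} we show that a single identity governs rational conjugacy, stable conjugacy, and embeddings together. It takes the place of the three separate arguments and the study of the $\Omega$ group in~\cite[\S6]{D}. Finally, Section~\ref{sec:main} contains the main result, Theorem~\ref{thm:main}, and the counterexample.

\section*{Acknowledgements}
The point $x_T$, the parameter sets, and the arguments for Lemma~\ref{lem:point} and Corollary~\ref{cor:exist} are DeBacker's; all references to~\cite{D} are to the arXiv version. The use of the element $\lambda(\pi)$ to relate Kac coordinates to tori is attributed in~\cite[\S3.3]{D} to Reeder. Turning a tame cocycle into a point of the building by means of Steinberg's theorem is a device found in the classification of local types of equivariant bundles by Pappas and Rapoport~\cite{PR}; see also Damiolini and Hong~\cite{DaH}. Section~\ref{sec:ktori} is an explicit form of the usual count of rational orbits by Galois cohomology~\cite[I.5.4]{Se}, which was applied to tori in $p$-adic groups by DeBacker and Reeder~\cite{DR} and by Reeder~\cite{Re}.

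\section{Notation and some standard facts}\label{sec:notation}

\subsection{Basic notation}
The residue field of $k$ has $q$ elements and characteristic $p$. Fix a uniformizer $\varpi$ and normalize the valuation by $\nu(\varpi)=1$. Let $L$ be the completion of $K$, let $\kt$ be the maximal tame extension of $k$, and let $I$ be the inertia group. We write $R_E$ for the ring of integers of a valued field $E$. Choose a topological generator $\sigma$ of $\Gal(\kt/K)$ and a lift $\Fr$ of the geometric Frobenius, so that $\Fr\inv\sigma\Fr=\sigma^q$.

Algebraic groups are in boldface, and their groups of $K$-points are in italics. Thus $G=\bG(K)$ and $G^{\Fr}=\bG(k)$. We write $\lsup{g}y=\Ad(g)y=gyg\inv$, and $\bG'$ denotes the derived group. If $\tau$ is an automorphism of a group $H$, then $h$ and $u\inv h\tau(u)$ are \emph{$\tau$-conjugate} for $h,u\in H$. The set of $\tau$-conjugacy classes is $H_{\sim\tau}$. For abelian $H$ this is the group of coinvariants $H_\tau$.

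Let $\bA$ be a maximal $K$-split torus that is defined over $k$ and contains a maximal $k$-split torus. Its centralizer $\As$ is a maximal $k$-torus. Let $W$ be the absolute Weyl group of $\As$, and let $\tilde K$ be the splitting field of $\As$ over $K$. A torus is \emph{tame} if it splits over $\kt$. We assume $\tilde K\subset\kt$, since otherwise $\bG$ has no tame maximal torus. The image of $\sigma$ in $\Gal(\tilde K/K)$ is $\bar\sigma$.

Let $\BB$ be the reduced building of $\bG$ over $K$, and let $C$ be a $\Fr$-stable alcove in the apartment of $\bA$. As in~\cite[\S1]{D}, fix an absolutely special vertex $x_0\in\bar C$ and a $\bar\sigma$-stable pinning of $(\bG,\As)$ over $\tilde K$ that is compatible with $x_0$. The \emph{Tits group} of this pinning is a finite $\bar\sigma$-stable subgroup of $\bG'(\tilde K)$ that fixes $x_0$ and normalizes $\As$. It maps onto $W$, and the kernel consists of the elements $\mu(-1)$ with $\mu$ in the coroot lattice. Our sign convention is that $\lambda(a)$ translates the apartment by $\nu(a)\lambda$.

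A $\sigma$-conjugacy class $c\subset W$ is \emph{tame} if, for $w\in c$, the order of $w\bar\sigma$ in $W\rtimes\Gal(\tilde K/K)$ is prime to $p$. It is \emph{$\sigma$-elliptic} if $w\sigma$ fixes no nonzero vector in the real span of the coroots. Equivalently, $c$ meets no proper $\sigma$-stable standard parabolic subgroup of $W$. Indeed, after $\sigma$-conjugating $w$ we may take a fixed vector to be dominant, and it is then fixed by both $\sigma$ and $w$; conversely, such a subgroup fixes a nonzero $\sigma$-fixed vector. Put $N_j(w)=w\sigma(w)\cdots\sigma^{j-1}(w)$.

\subsection{The results that we quote}
\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item\label{F:St} (Steinberg; Borel and Springer~\cite[8.6]{BS}.) If $\bH$ is a connected reductive $K$-group and $E/K$ is a finite Galois extension, then $\mathrm{H}^1(\Gal(E/K),\bH(E))$ is trivial.

\item\label{F:Ko} (Kottwitz~\cite[\S7]{Ko}; Haines and Rapoport~\cite{HR}; see also~\cite[Chapter 11]{KP}.) For such $\bH$ there is a functorial surjective homomorphism $\kappa_H\colon H\to\pi_1(\bH)_I$, which commutes with $\Fr$ if $\bH$ is defined over $k$. Set
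\[
\kappa=\kappa_G,\qquad \Omega=\pi_1(\bG)_I,\qquad G^0=\ker\kappa,\qquad G^{0,\Fr}=G^0\cap\bG(k).
\]
The parahoric subgroup at $x\in\BB$ is $G_{x,0}=G^0\cap\Stab_G(x)$. For a torus $\bT$, the parahoric subgroup is $T_0=\ker\kappa_T$, and $\pi_1(\bT)=X_*(\bT)$.

\item\label{F:BT} (Bruhat and Tits~\cite[5.2]{BT}, with~\cite{HR}; Rousseau, see~\cite{Pr}.) Each $G^0$-orbit in $\BB$ meets $\bar C$ in exactly one point. If $E/K$ is finite and tame, then $\BB$ is the set of $\Gal(E/K)$-fixed points in the reduced building over $E$.

\item\label{F:La} (Lang; Greenberg~\cite{Gr}.) If $\mathcal P$ is a smooth affine $R_k$-group scheme with connected fibers, then $g\mapsto g\inv\Fr(g)$ maps $\mathcal P(R_L)$ onto itself. This applies to the parahoric group scheme at a $\Fr$-fixed point of $\BB$, and to that of a $k$-torus.

\item\label{F:de} (\cite[\S3.6]{BLR}.) If $V$ is a smooth $K$-variety, then $V(K)$ is dense in $V(L)$.
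\end{enumerate}

\section{Points in the reduced building attached to tame tori}\label{sec:points}

Let $\TT$ denote the set of tame $K$-minisotropic maximal $K$-tori in $\bG$.

\subsection{The point $x_T$}
Suppose $\bT\in\TT$ splits over the finite tame extension $E/K$. The finite group $\Gal(E/K)$ acts affinely on the apartment of $\bT$ in the reduced building over $E$, and it fixes no nonzero translation. So it has exactly one fixed point $x_T$ there, and $x_T\in\BB$ by~\ref{F:BT}. By uniqueness, the map $\bT\mapsto x_T$ commutes with $G$ and with $\Fr$.

\begin{lemma}\label{lem:point}
Suppose $\bT\in\TT$. Then $\kappa(T)=\Omega$ and $G=G^0T$. Moreover,
\[
T_0\subset N_G(\bT)\cap G^0=N_G(\bT)\cap G_{x_T,0},
\]
and $G\cdot x_T$ meets $\bar C$ in exactly one point.
\end{lemma}

\begin{proof}
The map $X_*(\bT)_I\to\pi_1(\bG)_I$ is surjective, so~\ref{F:Ko} gives $\kappa(T)=\Omega$ and $T_0\subset G^0$. The group $N_G(\bT)$ fixes $x_T$. This gives the displayed equality. It also gives $G\cdot x_T=G^0\cdot x_T$, so the last claim follows from~\ref{F:BT}.
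\end{proof}

\subsection{The class of a tame torus}
A tame maximal $K$-torus can be written as $\bT=\lsup{g}\As$ with $g\in\bG(\kt)$. Then $g\inv\sigma(g)$ normalizes $\As$; let $w$ be its image in $W$. As $g$ varies, $w$ runs through a $\sigma$-conjugacy class $c(\bT)$, which we call the \emph{class} of $\bT$.

\begin{lemma}\label{lem:class}
The class $c(\bT)$ is tame, and it is $\sigma$-elliptic if and only if $\bT\in\TT$. Two tame maximal $K$-tori are $G$-conjugate if and only if they have the same class. Finally, $c(\Fr(\bT))=(\Fr\circ N_q)(c(\bT))$.
\end{lemma}

\begin{proof}
The image of $g\inv\sigma^j(g)$ in $W$ is $N_j(w)$. For some $j$ prime to $p$, the automorphism $\sigma^j$ fixes both $g$ and $\tilde K$, and then $(w\bar\sigma)^j=1$. The map $\Ad(g)$ carries the action of $w\sigma$ on $X_*(\As)$ to that of $\sigma$ on $X_*(\bT)$. This proves the first sentence.

Multiplying $g$ on the left by an element of $G$ does not change $w$. Conversely, if $\bT_1$ and $\bT_2$ have the same class, write $\bT_i=\lsup{g_i}\As$ with $g_1$ and $g_2$ giving the same $w$. Then $y=g_2g_1\inv$ satisfies $y\inv\sigma(y)\in\bT_1(\kt)$. By~\ref{F:St} for $\bT_1$, the coset $y\bT_1(\kt)$ contains an element of $G$, and this element carries $\bT_1$ to $\bT_2$.

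The last claim follows from $\Fr(g)\inv\sigma(\Fr(g))=\Fr(g\inv\sigma^q(g))$.
\end{proof}

\subsection{Kac coordinates}
Suppose $c$ is tame and $\sigma$-elliptic. Let $n$ be a lift of some $w\in c$ to the Tits group, and let $\ell=\ell_c$ be the order of $n\bar\sigma$.

We claim that $\ell$ is prime to $p$. If $d$ is the order of $w\bar\sigma$, then $(n\bar\sigma)^d=\mu(-1)$ for some $\mu$ in the coroot lattice. This element is fixed by $w\sigma$, so its $d$th power is $\mu'(-1)$, where $\mu'=\sum_{i=0}^{d-1}(w\sigma)^i\mu$. Ellipticity gives $\mu'=0$, so $\ell$ divides $d^2$.

Choose $\pi$ with $\pi^\ell=\varpi$, and put $K_c=K(\pi)$ and $\xi=\sigma(\pi)/\pi$. The field $K_c$ is cyclic of degree $\ell$ over $K$, and it contains $\tilde K$.

\begin{prop}\label{prop:kac}
There is a unique $\lambda=\lambda_c\in X_*(\bA\cap\bG')$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $h\inv n\sigma(h)=\lambda(\xi)$ for some $h\in\bG(K_c)$ that fixes $x_0$, and
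\item the point $x_c:=x_0+\lambda/\ell$ lies in $\bar C$.
\end{enumerate}
Moreover, there is a torus $\bT\in\TT$ of class $c$ with $x_T=x_c$.
\end{prop}

\begin{proof}
Suppose $g\in\bG(K_c)$ satisfies $g\inv\sigma(g)=n$. Then $\bT=\lsup{g}\As$ is a $K$-torus of class $c$, so it belongs to $\TT$. The point $gx_0$ lies in its apartment, and $\sigma(gx_0)=gnx_0=gx_0$. Hence
\begin{equation}\label{eq:point}
x_T=gx_0.
\end{equation}

Since $(n\bar\sigma)^\ell=1$, the element $n$ defines a cocycle of $\Gal(K_c/K)$. By~\ref{F:St}, there is such a $g$ in $\bG'(K_c)$. Multiplying it on the left by an element of $G'$, we arrange that $gx_0\in\bar C$. Now $x_0$ and $gx_0$ both lie in the apartment of $\As$, so they are conjugate under the normalizer of $\As$ in $\bG'(K_c)$~\cite[2.2.1]{Ti}. The Tits group fixes $x_0$ and represents all of $W$. Therefore
\[
gx_0=\lambda(\pi)x_0=x_0+\lambda/\ell
\]
for some $\lambda\in X_*(\As\cap\bG')$. Both $x_0$ and $gx_0$ are $\sigma$-fixed, so $\lambda$ is $\sigma$-fixed and lies in $X_*(\bA\cap\bG')$. The element $h=g\inv\lambda(\pi)$ fixes $x_0$, and
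\[
h\inv n\sigma(h)=\lambda(\pi)\inv\sigma(\lambda(\pi))=\lambda(\xi).
\]
This proves existence and the last assertion.

Conversely, if $\lambda$ and $h$ satisfy (a), then $g=\lambda(\pi)h\inv$ satisfies $g\inv\sigma(g)=n$. By~\eqref{eq:point}, $x_0+\lambda/\ell$ is the point of a torus of class $c$. By Lemmas~\ref{lem:point} and~\ref{lem:class}, only one such point lies in $\bar C$.
\end{proof}

The next two remarks reconcile our normalizations with those of~\cite{D}. They are not used later.

\begin{remark}\label{rem:h}
In~\cite{D} the element $h$ is required to lie in $\bG(\tilde K)_{x_0,0}$. By uniqueness this cannot lead to a different $\lambda_c$. Such an $h$ also exists. The pinning identifies $\bG'$ over $\tilde K$ with a Chevalley group $\mathcal G$ over $\Z$. The stabilizer of $x_0$ is the group of integral points, $n$ lies in $\mathcal G(\Z)$, and $\sigma$ acts as a pinned automorphism $\theta$ composed with its action on coefficients. If $\ell$ is invertible in a ring $R$, and $a,a'\in\mathcal G(R)$ satisfy $(a\theta)^\ell=(a'\theta)^\ell=1$, then the transporter $\{y\in\mathcal G\mid y\inv a\theta(y)=a'\}$ is smooth over $R$~\cite[XI, 5.2]{SGA}. Take $R=R_K$, $a=n$, and $a'=\lambda_c(\xi)$. The reduction of the $h$ constructed above is a point of the special fiber, and Hensel's lemma lifts it to $\mathcal G(R_K)$.
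\end{remark}

\begin{remark}\label{rem:inj}
Below we choose a torus of class $c$ with point $x_c$. The proof in~\cite{D} does the same, although the statement there mentions only the point. In fact the point determines the class. If $x_c=x_{c'}$, then the elements $\lambda(\xi)$ attached to $c$ and $c'$ coincide, so the Tits lifts $n$ and $n'$ are $\theta$-conjugate over the residue field of $K$. Their transporter over $\Z[1/\ell_c\ell_{c'}]$ is smooth and nonempty, so it has a complex point. DeBacker and Haley~\cite[Theorem 3.1.3]{DH} show that $\theta$-elliptic elements of $W$ with lifts that are $\theta$-conjugate in $\mathcal G(\mathbb C)$ are $\theta$-conjugate in $W$. Hence $c=c'$.
\end{remark}

\section{On the existence of tori defined over $k$}\label{sec:existence}

\subsection{A form of Lang's theorem}
For $g\in\bG(L)$ put $b(g)=g\inv\Fr(g)$. Since $K$ is not complete, $b$ need not map $G_{x,0}$ onto itself. The following substitute is enough.

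\begin{lemma}\label{lem:lang}
Suppose $\bT\in\TT$ and $x=x_T$ is $\Fr$-fixed. Suppose $m\in G_{x,0}$ satisfies $\lsup{m}\Fr(\bT)=\bT$. Then there is $g\in G_{x,0}$ such that $b(g)\in T_0m$ and $\lsup{g}\bT$ is defined over $k$.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the parahoric group scheme at $x$. By~\ref{F:La}, there is $g_1\in\mathcal P(R_L)$ with $b(g_1)=m$. The $L$-torus $\bS=\lsup{g_1}\bT$ is $\Fr$-stable, so it is defined over $L^{\Fr}=k$. The $K$-variety $V=\{y\in\bG\mid\lsup{y}\bT=\bS\}$ is smooth, being a torsor under $N_{\bG}(\bT)$. The set $g_1\cdot(\bT(L)_0\cap\mathcal P(R_L))$ is open in $V(L)$, so by~\ref{F:de} it contains a $K$-point $g=g_1t$. Then $g\in G_{x,0}$ and $\lsup{g}\bT=\bS$. Finally, $b(g)m\inv=t\inv\cdot\lsup{m}\Fr(t)$ lies in $\bT(L)_0\cap G=T_0$.
\end{proof}

\subsection{The criterion}
\begin{cor}\label{cor:exist}
Suppose $c$ is tame and $\sigma$-elliptic. There is a $k$-torus of class $c$ if and only if $(\Fr\circ N_q)(c)=c$. In that case there is one whose point is $x_c$.
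\end{cor}

\begin{proof}
The condition is necessary by Lemma~\ref{lem:class}. Suppose it holds, and take $\bT$ of class $c$ with $x_T=x_c$. By Lemmas~\ref{lem:class} and~\ref{lem:point}, we have $\bT=\lsup{m}\Fr(\bT)$ for some $m\in G^0$. Thus $x_c=m\Fr(x_c)$. Both $x_c$ and $\Fr(x_c)$ lie in $\bar C$, so they are equal by~\ref{F:BT}, and $m\in G_{x_c,0}$. Now apply Lemma~\ref{lem:lang}.
\end{proof}

\section{Results about $K$-minisotropic maximal $k$-tori}\label{sec:ktori}

Throughout this section $\bT\in\TT$ is defined over $k$, so that $x=x_T$ is $\Fr$-fixed. Put
\[
N=N_G(\bT),\qquad N^0=N\cap G_{x,0}=N\cap G^0,\qquad T_x=T\cap G_{x,0}=T\cap G^0.
\]
By Lemma~\ref{lem:point}, $N=TN^0$. The subgroups $T_0$, $T$, and $N^0$ are normal in $N$ and $\Fr$-stable. Define
\[
\bar W_T=N^0/T_0,\qquad W_T=N^0/T_x=N/T,\qquad \bar T=T_x/T_0.
\]
For $m,n\in N$ write $m*n=n\inv m\Fr(n)$.

\subsection{The basic identity}
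\begin{defn}
A \emph{$k$-embedding} of a maximal $k$-torus $\bS$ is a $k$-morphism $\bS\to\bG$ of the form $\Ad(y)|_{\bS}$ with $y\in G$. Two maximal $k$-tori are \emph{$k$-stably conjugate} if one is the image of the other under a $k$-embedding.
\end{defn}

Let $Y=\{g\in G^0\mid b(g)\in N\}$. Since $G=G^0T$, the $k$-tori in the $G$-orbit of $\bT$ are exactly the tori $\lsup{g}\bT$ with $g\in Y$.

\begin{prop}\label{prop:key}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{it:onto} The map $b$ carries $Y$ into $N^0$, and it carries $Y\cap G_{x,0}$ onto a set that meets every coset of $T_0$ in $N^0$.
\end{enumerate}
Suppose $g,g'\in Y$ and $n\in N$. Put $\bS=\lsup{g}\bT$ and $y_n=g'n\inv g\inv$.
\begin{enumerate}[label=\textup{(\alph*)},start=2]
\item\label{it:stable} The map $\Ad(y_n)|_{\bS}$ is defined over $k$ if and only if $b(g')\equiv b(g)*n$ modulo $T$.
\item\label{it:rational} The coset $y_nS_0$ meets $G^{\Fr}$ if and only if $b(g')\equiv b(g)*n$ modulo $T_0$.
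\end{enumerate}
\end{prop}

\begin{proof}
Since $G^0$ is $\Fr$-stable, $b(Y)\subset N\cap G^0=N^0$. The rest of~\ref{it:onto} is Lemma~\ref{lem:lang}. Expanding the definitions gives
\[
b(y_n)=g\,\bigl(n\,b(g')\Fr(n)\inv\,b(g)\inv\bigr)\,g\inv .
\]
So the two congruences say that $b(y_n)\in S$ and that $b(y_n)\in S_0$, respectively.

The map $\Ad(y_n)|_{\bS}$ is defined over $k$ exactly when $b(y_n)$ centralizes $\bS$, that is, when $b(y_n)\in S$. This proves~\ref{it:stable}.

For $s\in\bS(L)_0$, the element $y_ns\inv$ is $\Fr$-fixed exactly when $b(y_n)=b(s)$. By~\ref{F:La}, such an $s$ exists exactly when $b(y_n)\in S_0$. In that case $y_ns\inv\in\bG(k)$, which forces $s\in S_0$. This proves~\ref{it:rational}.
\end{proof}

We will also use the following immediate facts. The elements $y_n$, for $n\in N$, are all of the elements of $G$ that carry $\lsup{g}\bT$ to $\lsup{g'}\bT$. Moreover,
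\begin{equation}\label{eq:yn}
y_nS_0=\{y_{n'}\mid n'\in T_0n\}\qquad\text{and}\qquad\kappa(y_n)=-\kappa(n).
\end{equation}

\subsection{The role of $\Omega^{\Fr}$}\label{sec:omega}
Suppose $m\in N^0$ and $n\in N$. Since $\kappa(m*n)=\Fr(\kappa(n))-\kappa(n)$, we have $m*n\in N^0$ if and only if $\kappa(n)\in\Omega^{\Fr}$. As $N/N^0=\Omega$, the rule $m\mapsto m*n$ defines an action of $\Omega^{\Fr}$ on $(\bar W_T)_{\sim\Fr}$. Two elements of $\bar W_T$ are $\Fr$-conjugate in $N/T_0$ exactly when their classes lie in one orbit.

Fix $m\in N^0$, and let $m\Fr$ denote the automorphism $t\mapsto\lsup{m}\Fr(t)$ of $T$. It depends only on the image of $m$ in $W_T$. For $u,t\in T$ we have
\begin{equation}\label{eq:um}
(um)*t=u\cdot\bigl(t\inv\cdot\lsup{m}\Fr(t)\bigr)\cdot m.
\end{equation}
As $T/T_x=\Omega$, there is a well-defined homomorphism
\[
\delta_m\colon\Omega^{\Fr}\longrightarrow\bar T_{m\Fr},\qquad \kappa(t)\longmapsto t\inv\cdot\lsup{m}\Fr(t).
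\]

\section{The Main Result and an Example}\label{sec:main}

\subsection{The main result}
Let $\mathcal E$ be the set of tame $\sigma$-elliptic $\sigma$-conjugacy classes in $W$ that are fixed by $\Fr\circ N_q$. For each $c\in\mathcal E$, use Corollary~\ref{cor:exist} to choose a $k$-torus $\bT^c$ of class $c$ with point $x_c$. Let $\TT^k$ denote the set of tame $K$-minisotropic maximal $k$-tori in $\bG$.

\begin{theorem}\label{thm:main}
The elements of $G_{x_c,0}$ requested below exist, and the conclusions hold for every choice of them.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*]
\item\label{m:1} For $c\in\mathcal E$ and $\tilde c\in(\bar W_{T^c})_{\sim\Fr}$, choose $g_{\tilde c}\in G_{x_c,0}$ such that $b(g_{\tilde c})$ normalizes $\bT^c$ and lifts a member of $\tilde c$. As $(c,\tilde c)$ varies, the tori $\Ad(g_{\tilde c})\bT^c$ represent each $G^{0,\Fr}$-conjugacy class in $\TT^k$ exactly once. Two of them are $G^{\Fr}$-conjugate if and only if they have the same $c$ and their indices $\tilde c$ lie in the same $\Omega^{\Fr}$-orbit. Thus
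\[
\TT^k/G^{\Fr}\text{-conjugacy}\ \longleftrightarrow\ \bigsqcup_{c\in\mathcal E}(\bar W_{T^c})_{\sim\Fr}\,/\,\Omega^{\Fr}.
\]

\item\label{m:2} For $c\in\mathcal E$ and $\hat c\in(W_{T^c})_{\sim\Fr}$, choose $g_{\hat c}\in G_{x_c,0}$ such that $b(g_{\hat c})$ normalizes $\bT^c$ and lifts a member of $\hat c$. As $(c,\hat c)$ varies, the tori $\Ad(g_{\hat c})\bT^c$ represent each $k$-stable class in $\TT^k$ exactly once.

\item\label{m:3} Fix $(c,\hat c)$ as in~\ref{m:2}, and put $\bS=\Ad(g_{\hat c})\bT^c$ and $m=b(g_{\hat c})$. For $\bar c\in(\bar T^c)_{m\Fr}$, choose $g_{\bar c}\in G_{x_c,0}$ such that $g_{\bar c}\inv\, m\Fr(g_{\bar c})m\inv$ lies in $T^c_{x_c}$ and lifts a member of $\bar c$. The maps
\[
f_{\bar c}=\Ad(g_{\hat c}\,g_{\bar c}\,g_{\hat c}\inv)|_{\bS}
\]
represent each $G^{0,\Fr}$-conjugacy class of $k$-embeddings of $\bS$ exactly once. Two of them are $G^{\Fr}$-conjugate if and only if their indices agree modulo $\delta_m(\Omega^{\Fr})$. Thus the $G^{\Fr}$-conjugacy classes of $k$-embeddings of $\bS$ are parameterized by the cokernel of $\delta_m$.
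\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:class} and Corollary~\ref{cor:exist}, each member of $\TT^k$ is $G$-conjugate to exactly one $\bT^c$. Rationally or $k$-stably conjugate tori are $G$-conjugate. So we may fix $c$ and use the notation of Section~\ref{sec:ktori} with $\bT=\bT^c$. The elements $g_{\tilde c}$ and $g_{\hat c}$ exist by Proposition~\ref{prop:key}\ref{it:onto}.

Suppose $g,g'\in Y$. By Proposition~\ref{prop:key}\ref{it:rational} and~\eqref{eq:yn}, the tori $\lsup{g}\bT$ and $\lsup{g'}\bT$ are $G^{0,\Fr}$-conjugate if and only if $b(g)$ and $b(g')$ are $\Fr$-conjugate in $N^0/T_0=\bar W_T$. Likewise, they are $G^{\Fr}$-conjugate if and only if $b(g)$ and $b(g')$ are $\Fr$-conjugate in $N/T_0$. Together with \S\ref{sec:omega}, this proves~\ref{m:1}. By Proposition~\ref{prop:key}\ref{it:stable}, they are $k$-stably conjugate if and only if $b(g)$ and $b(g')$ are $\Fr$-conjugate in $N/T=W_T$. This proves~\ref{m:2}.

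For~\ref{m:3}, put $g=g_{\hat c}$. Since $G=G^0S$, every $k$-embedding of $\bS$ has the form $\Ad(g'g\inv)|_{\bS}$ with $g'\in Y$. By Proposition~\ref{prop:key}\ref{it:stable} with $n=1$, such a map is a $k$-embedding exactly when $b(g')=u'm$ with $u'\in T_x$. If $g'=gz$, then $u'=z\inv m\Fr(z)m\inv$. So the elements $g_{\bar c}$ exist by Proposition~\ref{prop:key}\ref{it:onto}.

Suppose $g''\in Y$, with $b(g'')=u''m$, gives a second $k$-embedding. The elements of $G$ that conjugate the first embedding to the second are the $g''t\inv(g')\inv$ with $t\in T$. Apply Proposition~\ref{prop:key}\ref{it:rational} to the pair $g',g''$, and use~\eqref{eq:yn} and~\eqref{eq:um}. We find that the embeddings are $G^{0,\Fr}$-conjugate (respectively, $G^{\Fr}$-conjugate) if and only if
\[
u''\equiv u'\cdot t\inv\cdot\lsup{m}\Fr(t)\pmod{T_0}
\]
for some $t\in T_x$ (respectively, $t\in T$). Any such $t$ has $\kappa(t)\in\Omega^{\Fr}$, because $u',u''\in G^0$. This proves~\ref{m:3}.
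\end{proof}

\subsection{Comparison with DeBacker's statement}
The theorem of~\cite[\S7.1]{D} consists of~\ref{m:2} together with the assertion that the lists in~\ref{m:1} and~\ref{m:3} represent each $G^{\Fr}$-conjugacy class exactly once.

\begin{cor}\label{cor:when}
That assertion holds for the list in~\ref{m:1} if and only if $\kappa(N_{\bG(k)}(\bS))=\Omega^{\Fr}$ for all $\bS\in\TT^k$. It holds for the list of $k$-embeddings of $\bS$ if and only if $\kappa(\bS(k))=\Omega^{\Fr}$. In particular, it holds for both lists if $\bG$ is semisimple and simply connected.
\end{cor}

\begin{proof}
Write $\bS=\lsup{g}\bT$ with $g\in Y$, and take $g'=g$ in Proposition~\ref{prop:key}\ref{it:rational}. Letting $n$ run over $N$ and using~\eqref{eq:yn}, we see that the stabilizer in $\Omega^{\Fr}$ of the class of $b(g)$ is $\kappa(N_{\bG(k)}(\bS))$. Letting $n$ run over $T$, we see that the kernel of $\delta_{b(g)}$ is $\kappa(\bS(k))$. Now apply Theorem~\ref{thm:main}. In the simply connected case $\Omega$ is trivial.
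\end{proof}

\begin{remark}
The map $\delta_m$ is the connecting map of the sequence $0\to\bar T\to X_*(\bT)_I\to\Omega\to0$ for the action of $m\Fr$. Its cokernel is therefore the kernel of $X_*(\bS)_\Gamma\to\pi_1(\bG)_\Gamma$, where $\Gamma$ is the absolute Galois group of $k$. This agrees with the familiar description of the kernel of $\mathrm H^1(k,\bS)\to\mathrm H^1(k,\bG)$ by Tate--Nakayama--Kottwitz duality.
\end{remark}

\subsection{Example: $\mathrm{GSpin}_4$}
Suppose $q\equiv1\pmod 4$, and let
\[
\bG=\{(g_1,g_2)\in\GL_2\times\GL_2\mid\det g_1=\det g_2\}.
\]
Here $\Omega=\Z$ and $\kappa=\nu\circ\det$. We have $W=(\Z/2\Z)^2$, and $\mathcal E$ consists of the single class $c=\{-1\}$. The members of $\TT^k$ are the tori $\bT_{E_1,E_2}$ cut out by $E_1^\times\times E_2^\times$, where $E_1$ and $E_2$ are ramified quadratic extensions of $k$ contained in $\mathrm M_2(k)$.

We first count directly. There are two ramified quadratic extensions of $k$. Their norm groups are distinct subgroups of index two in $k^\times$, and both contain $-1$. Let $D_i=\det(E_i^\times)$ be the norm group of $E_i$. The normalizer of $E_i$ in $\GL_2(k)$ has determinant group $\pm D_i=D_i$. By the Skolem--Noether theorem, the tori with given isomorphism types of $E_1$ and $E_2$ form one orbit under $\GL_2(k)^2$. The map $(g_1,g_2)\mapsto\det g_1/\det g_2$ identifies the set of $\bG(k)$-classes in this orbit with $k^\times/D_1D_2$. This group has order two if $E_1\cong E_2$, and it is trivial otherwise. So $\TT^k$ contains
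\[
2+2+1+1=6
\]
rational classes. Similarly, any two $k$-embeddings of $\bT_{E_1,E_2}$ are conjugate by a pair in $\GL_2(k)^2$, which may be modified by $E_1^\times\times E_2^\times$. If $E_1\not\cong E_2$, then $D_1D_2=k^\times$, so all of them are $\bG(k)$-conjugate.

We now compute the lists. Let $E=k[\tau]$ with $\tau=\left(\begin{smallmatrix}0&1\\ \varpi&0\end{smallmatrix}\right)$. Taking $C$ to be the standard alcove, we may choose $\bT=\bT^c=\bT_{E,E}$; its point is the barycenter of $C$. We have
\[
X_*(\bT)=\{(a_1,a_1',a_2,a_2')\in\Z^4\mid a_1+a_1'=a_2+a_2'\},
\]
and $\sigma$ interchanges $a_i$ and $a_i'$ for both $i$. The kernel of $X_*(\bT)\to\Omega$ is the coroot lattice $\Z^2$, and $(1-\sigma)X_*(\bT)$ is the sublattice of pairs with equal parity. So $\bar T$ has order two. It is therefore central in $\bar W_T$ and fixed by $\Fr$. Let $j=\mathrm{diag}(\sqrt{-1},-\sqrt{-1})\in\SL_2(k)$, so that $j\tau j\inv=-\tau$. The elements $(j,1)$ and $(1,j)$ of $N^0$ commute, are $\Fr$-fixed, and generate $W_T$. Hence $\bar W_T$ is abelian of order eight, and $\Fr$ acts trivially on it.

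The list in~\ref{m:1} thus has eight entries, although there are six rational classes. The list in~\ref{m:3} has two entries for every torus, although there is only one class of embeddings when $E_1\not\cong E_2$. So both parts fail as stated in~\cite{D}.

Theorem~\ref{thm:main} gives the right answers. The group $\bar T$ is generated by $(-1,1)\equiv(1,-1)$. The generator $\kappa(\tau,\tau)$ of $\Omega$ multiplies the four elements of $\bar W_T$ that lie over reflections by $(-1,1)$, and it fixes the other four. This leaves six orbits. For the same reason, $\delta_m$ is nonzero exactly when $m$ lies over a reflection.

\begin{remark}
The discrepancy enters in~\cite[\S6.2]{D}, where a rational element that conjugates one embedding to another is taken to lie in the parahoric subgroup. From this the equality $\Stab_{G^{\Fr}}(x_T)=T^{\Fr}G_{x_T,0}^{\Fr}$ is deduced in~\cite[\S6.3]{D}. The equality fails for $\bT_{E_1,E_2}$ with $E_1\not\cong E_2$ and point $x_c$. Indeed, the determinants of its rational points lie in $D_1\cap D_2=(k^\times)^2$, whereas $(\tau,\tau)$ fixes $x_c$ and has determinant $-\varpi$.
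\end{remark}

\end{document}
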